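\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\uInd}{\operatorname{u-Ind}}

\begin{document}

\title[A short proof of Gutkin's conjecture]{A commutator formula for algebra groups and a short proof of Gutkin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a nilpotent associative algebra of finite dimension over a finite or local field. Gutkin conjectured that each irreducible unitary representation of the group $1+A$ is induced from a character of $1+B$ for some subalgebra $B$. Halasi proved this for finite fields. Boyarchenko proved it in general, together with a version for smooth representations that includes admissibility and unitarizability. We give a short proof of both of Boyarchenko's theorems. The earlier analysis of commutators in free nilpotent algebras is replaced by one identity comparing $1+xy$ with $1+yx$, and the smooth case is treated without Rodier's spectral theory.
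\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $F$ be a finite field or a local field, archimedean or not, of any characteristic. We fix a nontrivial unitary character $\psi$ of $(F,+)$. The field $F$ is \emph{self-dual}: sending $s\in F$ to the character $t\mapsto\psi(ts)$ identifies $F$, as a topological group, with its Pontryagin dual.

\medbreak

Let $A$ be a finite dimensional associative $F$-algebra, and write $A^k$ for the span of the products of $k$ elements of $A$. We assume that $A$ is nilpotent, that is, $A^k=0$ for large $k$. Inside the algebra $F\oplus A$ obtained by adjoining a unit, the elements $1+x$ with $x\in A$ form a second countable locally compact group $1+A$, called an \emph{algebra group}. Each subalgebra $B\subset A$ gives a closed subgroup $1+B$. The following statement goes back to E.~Gutkin \cite{gutkin}; in it, $\uInd$ stands for unitary induction.

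\begin{thm}\label{t:unitary}
For each irreducible unitary representation $\pi$ of $1+A$ one can find an $F$-subalgebra $B\subset A$ and a unitary character $\alpha$ of $1+B$ with $\pi\cong\uInd_{1+B}^{1+A}\alpha$.
\end{thm}

When $F=\bF_q$, the index of $1+B$ in $1+A$ is $q^{\dim A-\dim B}$, so one obtains a theorem of I.M.~Isaacs \cite{isaacs}.

\begin{cor}
All irreducible complex representations of an algebra group over $\bF_q$ have $q$-power dimension.
\end{cor}

Gutkin's own argument was incomplete. Over finite fields, Theorem \ref{t:unitary} was proved by Z.~Halasi \cite{halasi} with the help of Isaacs' theorem, and M.~Boyarchenko \cite{base-change} then removed the dependence on that theorem. The general case is due to Boyarchenko \cite{boyarchenko}, who also established the following counterpart. Here $\Ind$ and $\cInd$ are smooth and compact induction (see \S\ref{ss:smooth}).

\begin{thm}\label{t:smooth}
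Suppose that $F$ is local and nonarchimedean, and let $\pi$ be an irreducible smooth complex representation of $1+A$. One can find an $F$-subalgebra $B\subset A$ and a smooth character $\alpha$ of $1+B$ with
\[
\pi\cong\Ind_{1+B}^{1+A}\alpha=\cInd_{1+B}^{1+A}\alpha .
\]
Furthermore, $\pi$ is admissible and unitarizable.
\end{thm}

The purpose of this article is to give a simpler proof of these two theorems.

\medbreak

It is easy to find a proper subgroup from which $\pi$ ought to be induced. The difficulty is to show that this subgroup comes from a \emph{subalgebra}. In \cite{boyarchenko} this is deduced from the $F$-bilinearity of a commutator pairing, which rests on two results of Halasi. One is the equality
\[
(1+J,1+J)\cap(1+J^k)=(1+J,1+J^{k-1})
\]
for free nilpotent rings $J$, whose proof has to be extended to other coefficient rings. The other is the inclusion
\begin{equation}\label{e:halasi}
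(1+A^m,1+A^n)\subset(1+A,1+A^{m+n-1}).
\end{equation}
The proof of Theorem \ref{t:smooth} in \cite{boyarchenko} also uses two theorems of F.~Rodier \cite{rodier}, along with smooth duality and injectivity. The later work of Andr\'e and Dias \cite{andre-dias} on algebras with involution draws on the same results of Halasi and Rodier.

\medbreak

We use none of these results. Instead we compute the pairing: if $xy$ and $yx$ lie in an ideal $Z$ such that $1+Z$ acts by a character $\zeta$, then the commutator of $1+x$ and $1+y$ acts by the scalar
\[
\zeta(1+xy)\big/\zeta(1+yx).
\]
This expression visibly allows a scalar to be moved from $x$ to $y$, and the other properties we need follow in a few lines. The result is a Heisenberg commutation relation, from which the smooth case can be deduced by elementary means. The facts we quote are all textbook ones, the deepest being Mackey's imprimitivity theorem, which is needed only for Theorem \ref{t:unitary}, as in \cite{boyarchenko}.

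\medbreak

Several ingredients are borrowed. The ring identity behind the formula is known in algebraic $K$-theory: it is a special case of an identity for $(1+xy)(1+yx)^{-1}$ attributed to L.~Vaserstein (see \cite[\S3]{sheiham}). Its application to Gutkin's problem appears to be new. The plan of inducing from an ideal of codimension one, found by looking at the last power of $A$ that does not act by scalars, is that of \cite{boyarchenko}, and is modelled on Kirillov's method \cite{kirillov}. The induction step in \S\ref{ss:proof-smooth} is a direct proof of a special case of Rodier's results. It is close to the treatment of $p$-adic unipotent groups by van Dijk \cite{van-dijk} and Matringe \cite[\S3]{matringe}, where the same bound on supports appears.

\medbreak

Section \ref{s:finite} states the Heisenberg relation and shows how it settles the case of a finite field. The relation is proved in Section \ref{s:commutators}. Section \ref{s:background} collects what we need about representations of locally compact groups, and Section \ref{s:proofs} proves the two theorems.

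\section{The Heisenberg relation and the case of a finite field}\label{s:finite}

\subsection{Notation}
We write $G=1+A$ and $(g,h)=ghg^{-1}h^{-1}$. For subgroups $S$ and $S'$, the symbol $(S,S')$ denotes the subgroup generated by the corresponding commutators. For $y\in A$ and $i\geq1$, we write $y^iF[y]$ for the span of $y^i,y^{i+1},\dotsc$; it is a commutative subalgebra of $A$.

\subsection{The Heisenberg relation}\label{ss:heisenberg}
All the algebra needed for both theorems is contained in the next statement.

\begin{prop}\label{p:key}
Let $\pi$ be an irreducible representation of $G$ of dimension greater than $1$. Assume that $\pi$ is unitary, or that $F$ is nonarchimedean and $\pi$ is smooth. Then there are an element $y\in A$ and a nonzero $F$-linear map $f:A\to F$ such that:
\begin{enumerate}[\rm(a)]
\item $f(A^2)=0$ and $f(y)=0$;
\item the group $1+y^2F[y]$ acts by scalars;
\item $\bigl(\pi(1+x),\pi(1+ty)\bigr)=\psi(tf(x))$ for all $x\in A$ and $t\in F$.
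\end{enumerate}
\end{prop}

Given such $y$ and $f$, we always use the notation
\[
H=1+\ker f,\qquad \nu(1+x)=f(x),\qquad n_t=1+ty .
\]
By (a), $\ker f$ is an ideal of codimension one in $A$, and $\nu:G\to F$ is a continuous open surjective homomorphism with kernel $H$. Part (c) becomes
\begin{equation}\label{e:heisenberg}
\pi(g)\pi(n_t)\pi(g)^{-1}=\psi(t\nu(g))\,\pi(n_t)\qquad(g\in G,\ t\in F).
\end{equation}

\subsection{Finite fields}
Let $F$ be finite. We prove Theorem \ref{t:unitary} by induction on $\dim A$. Let $(\pi,V)$ be irreducible. If $\dim V=1$, take $B=A$; otherwise apply Proposition \ref{p:key}.

The operators $\pi(n_t)$ commute, so they have a joint eigenspace $W\neq0$, with eigenvalues $\theta(t)$, say. By \eqref{e:heisenberg}, $\pi(g)W$ is the joint eigenspace with eigenvalues $\psi(-t\nu(g))\theta(t)$. Hence $H$ preserves $W$, and the translates of $W$ indexed by $G/H$ are linearly independent. Their sum is $G$-stable and so equals $V$. Thus $V$ is induced from the representation $W$ of $H$, which must then be irreducible. The induction hypothesis for $\ker f$ and induction in stages finish the proof.

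\section{A commutator formula in algebra groups}\label{s:commutators}

\subsection{The formula}

\begin{lem}\label{l:formula}
Let $A$ be a nilpotent associative ring and $Z$ a two-sided ideal of $A$. Let $\pi:1+A\to\Gamma$ be a group homomorphism that maps $1+Z$ into the center of $\Gamma$. If $x,y\in A$ satisfy $xy,yx\in Z$, then
\begin{equation}\label{e:formula}
\bigl(\pi(1+x),\pi(1+y)\bigr)=\pi(1+xy)\,\pi(1+yx)^{-1}.
\end{equation}
In particular,
\begin{equation}\label{e:rotate}
\pi(1+az)=\pi(1+za)\qquad(a\in A,\ z\in Z).
\end{equation}
\end{lem}

\begin{proof}
Put $u=1+x+xy$. Expanding gives
\[
1+yu=(1+yx)(1+y),\qquad 1+uy=(1+xy)(1+y).
\]
Since $u(1+yu)=(1+uy)u$, we obtain
\[
u\,(1+yx)(1+y)=(1+xy)(1+y)\,u .
\]
Apply $\pi$. As $\pi(1+xy)$ and $\pi(1+yx)$ are central, this yields \eqref{e:formula} with $\pi(u)$ in place of $\pi(1+x)$. But $u=(1+x)\bigl(1+(1+x)^{-1}xy\bigr)$ lies in $(1+x)(1+Z)$, so $\pi(u)$ and $\pi(1+x)$ differ by a central factor. This proves \eqref{e:formula}. For the pair $(a,z)$ the left side of \eqref{e:formula} is trivial, which gives \eqref{e:rotate}.
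\end{proof}

\subsection{Proof of Proposition \ref{p:key}}
Since $\pi$ is irreducible of dimension greater than $1$, the group $G$ does not act by scalars. Let $k\geq1$ be the largest integer such that $1+A^k$ does not act by scalars, and choose $y\in A^k$ with $\pi(1+y)$ not a scalar. Put $Z=A^{k+1}$. Then $1+Z$ acts by a continuous character $\zeta$, and (b) holds because $y^2\in Z$.

\medbreak

For $x\in A$ and $t\in F$, Lemma \ref{l:formula} gives
\begin{equation}\label{e:c}
c(x,t):=\bigl(\pi(1+x),\pi(1+ty)\bigr)=\frac{\zeta(1+txy)}{\zeta(1+tyx)} .
\end{equation}
Commutators that are scalars are multiplicative in each argument. Also, $\pi(1+sy)\pi(1+ty)$ is a scalar multiple of $\pi(1+(s+t)y)$. Therefore $c(x,t)$ is a homomorphism in $1+x\in G$ and a continuous homomorphism in $t\in F$. Its values have absolute value $1$: this is clear for unitary $\pi$, and in the smooth case it holds because $F$ is a union of compact subgroups. By self-duality there is a unique function $f:A\to F$ with
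\[
c(x,t)=\psi(tf(x)),
\]
and $1+x\mapsto f(x)$ is a homomorphism $G\to F$. This gives (c). We now check that $f$ is linear and kills $A^2$.

\medbreak

\emph{Scalars.} By \eqref{e:c} we have $c(\lambda x,t)=c(x,\lambda t)$ for $\lambda\in F$. Hence $f(\lambda x)=\lambda f(x)$.

\smallbreak

\emph{Products.} Let $a,b\in A$. Both $tby$ and $tya$ lie in $Z$, so two applications of \eqref{e:rotate} give
\[
\zeta(1+taby)=\zeta(1+tbya)=\zeta(1+tyab).
\]
By \eqref{e:c} this says $c(ab,t)=1$ for all $t$. Hence $f(ab)=0$.

\smallbreak

\emph{Sums.} For $x,x'\in A$ we have $(1+x)(1+x')=(1+x+x')(1+ax')$, where $a=(1+x+x')^{-1}x\in A$. Hence
\[
f(x)+f(x')=f(x+x')+f(ax')=f(x+x').
\]

\medbreak

So $f$ is $F$-linear and $f(A^2)=0$. Since $1+y$ commutes with every $1+ty$, we have $f(y)=0$. Finally, if $f$ were zero, then $\pi(1+y)$ would commute with $\pi(G)$. It would then be a scalar by Schur's lemma (recalled in Section \ref{s:background}), contrary to the choice of $y$. \qed

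\section{Representations of locally compact groups}\label{s:background}

All groups in this section are second countable and locally compact.

\subsection{Unitary representations}\label{ss:unitary}
Unitary representations are assumed to be strongly continuous, and irreducibility refers to closed subspaces. We use the following standard facts, which can be found in Chapters 3, 4 and 6 of \cite{folland}.

\begin{enumerate}[(U1)]
\item (Schur) A bounded operator commuting with an irreducible unitary representation is a scalar.
\item A unitary character of a closed subgroup of a commutative group extends to a unitary character of the whole group.
\item (Stone) Every unitary representation $T$ of $(F,+)$ has the form $T(t)=\int_F\psi(-ts)\,dP(s)$ for a unique projection-valued Borel measure $P$ on $F$.
\item (Mackey) Let $\pi$ be a unitary representation of a group $G$, and let $H$ be a closed subgroup. Suppose that $P$ is a projection-valued Borel measure on $G/H$, acting in the space of $\pi$, such that $\pi(g)P(E)\pi(g)^{-1}=P(gE)$ for all $g$ and $E$. Then $\pi\cong\uInd_H^G\rho$ for some unitary representation $\rho$ of $H$.
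\item Unitary induction preserves direct sums and can be performed in stages.
\end{enumerate}

\subsection{Smooth representations}\label{ss:smooth}
Now let $G$ be totally disconnected. A complex representation is \emph{smooth} if every vector has an open stabilizer. It is \emph{admissible} if, in addition, each compact open subgroup has a finite dimensional space of fixed vectors. It is \emph{unitarizable} if it preserves a positive definite Hermitian form.

Let $(\rho,W)$ be a smooth representation of a closed subgroup $H$. The space $\Ind_H^G\rho$ consists of the functions $\varphi:G\to W$ that satisfy $\varphi(hg)=\rho(h)\varphi(g)$ for $h\in H$ and are right invariant under some open subgroup. The group $G$ acts by right translation. The functions with compact support modulo $H$ form the subrepresentation $\cInd_H^G\rho$. We use three standard facts \cite[\S2]{bz}.

\begin{enumerate}[(S1)]
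\item (Schur) An operator commuting with an irreducible smooth representation is a scalar.
\item Evaluation at $1$ maps $\Ind_H^G\rho$ onto $W$.
\item For closed subgroups $L\subset H$ and a smooth representation $\alpha$ of $L$, the natural isomorphism $\Ind_H^G\Ind_L^H\alpha\cong\Ind_L^G\alpha$ carries $\cInd_H^G\cInd_L^H\alpha$ onto $\cInd_L^G\alpha$.
\end{enumerate}

\subsection{Two lemmas on algebra groups}
Let $F$ be nonarchimedean, with ring of integers $\cO$ and uniformizer $\varpi$, and let $\Lambda$ be an $\cO$-lattice in $A$. Because $A$ is nilpotent, the subring $R_i$ generated by $\varpi^{-i}\Lambda$ is again a lattice. So every algebra group over $F$ is the union of an increasing sequence of compact open subgroups $1+R_i$. In particular it is unimodular, and its smooth characters are unitary.

\begin{lem}\label{l:quotient}
Let $(\pi,V)$ be a nonzero smooth representation of a commutative algebra group $N$. There is a smooth character $\chi$ of $N$ such that the span $V(\chi)$ of the vectors $\pi(n)w-\chi(n)w$, for $n\in N$ and $w\in V$, is not all of $V$.
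\end{lem}

\begin{proof}
Let $K_1\subset K_2\subset\dotsb$ be compact open subgroups with union $N$. The space $V$ is the direct sum of its eigenspaces for $K_i$; write $e_\eta$ for the projection attached to a smooth character $\eta$ of $K_i$. Fix $v\neq0$, and choose a character $\chi_1$ of $K_1$ with $e_{\chi_1}v\neq0$. The vector $e_{\chi_i}v$ is the sum of the $e_\eta v$ over the extensions $\eta$ of $\chi_i$ to $K_{i+1}$. So we can successively choose $\chi_{i+1}$ extending $\chi_i$ with $e_{\chi_{i+1}}v\neq0$. Together the $\chi_i$ define a smooth character $\chi$ of $N$. Each element of $V(\chi)$ is killed by $e_{\chi_i}$ for large $i$, so $v\notin V(\chi)$.
\end{proof}

\begin{lem}\label{l:admissible}
Let $G=1+A$ and $L=1+B$, where $B\subset A$ is a subalgebra, and let $\alpha$ be a smooth character of $L$. If $\Ind_L^G\alpha=\cInd_L^G\alpha$, then this representation is admissible and unitarizable.
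\end{lem}

\begin{proof}
Let $K\subset G$ be a compact open subgroup. The $K$-fixed vectors in $\Ind_L^G\alpha$ form the direct product, over the double cosets $LgK$, of spaces of dimension at most $1$. The $K$-fixed vectors in $\cInd_L^G\alpha$ form the direct sum of the same spaces. The two agree only if finitely many of these spaces are nonzero, which proves admissibility. Since $\alpha$ is unitary and both groups are unimodular, $\int_{L\backslash G}\varphi_1\overline{\varphi_2}$ is an invariant inner product on $\cInd_L^G\alpha$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Setup}
Both proofs go by induction on $\dim A$. If $\pi$ is one-dimensional, and in particular if $A=0$, we take $B=A$. Otherwise we apply Proposition \ref{p:key} and use the notation $H$, $\nu$, $n_t$ of \S\ref{ss:heisenberg}. We also put
\[
N=1+yF[y],\qquad N_0=1+y^2F[y].
\]
These are closed commutative subgroups of $H$, and $t\mapsto n_tN_0$ is a surjective homomorphism $F\to N/N_0$. Since $N_0$ acts by scalars, \eqref{e:heisenberg} shows that $\pi(H)$ commutes with $\pi(N)$.

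\subsection{Proof of Theorem \ref{t:smooth}}\label{ss:proof-smooth}
By Lemma \ref{l:admissible}, only the first assertion needs proof. Let $V$ be the space of $\pi$. By Lemma \ref{l:quotient} there is a smooth character $\chi$ of $N$ such that $W=V/V(\chi)$ is nonzero. Since $\pi(H)$ commutes with $\pi(N)$, the space $W$ carries a smooth representation $\rho$ of $H$. Let $p:V\to W$ be the projection. The $G$-map
\[
j:V\longrightarrow\Ind_H^G\rho,\qquad j(v)(g)=p(\pi(g)v),
\]
is nonzero, hence injective.

By \eqref{e:heisenberg}, the element $gn_tg^{-1}\in H$ acts on $W$ by the scalar $\chi(n_t)\psi(t\nu(g))$. So every $\varphi\in\Ind_H^G\rho$ satisfies
\begin{equation}\label{e:multiply}
(n_t\cdot\varphi)(g)=\varphi(gn_t)=\chi(n_t)\,\psi(t\nu(g))\,\varphi(g).
\end{equation}
We draw two conclusions.

\medbreak

\emph{Every $\varphi$ has compact support modulo $H$.} For all $t$ in some compact open subgroup $D\subset F$ we have $n_t\cdot\varphi=\varphi$ and $\chi(n_t)=1$. By \eqref{e:multiply}, $\varphi$ vanishes outside $\nu^{-1}(C)$, where $C=\{s\in F:\psi(Ds)=1\}$ is a compact open subgroup of $F$. Thus $\Ind_H^G\rho=\cInd_H^G\rho$.

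\medbreak

\emph{The map $j$ is onto.} By \eqref{e:multiply}, $j(V)$ is stable under multiplication by the functions $g\mapsto\psi(t\nu(g))$. On any compact open subgroup of $F$, a locally constant function is a finite linear combination of characters $s\mapsto\psi(ts)$. In view of the previous paragraph, $j(V)$ is therefore stable under multiplication by $\theta\circ\nu$ for every locally constant $\theta:F\to\bC$.

Now let $\varphi\in\Ind_H^G\rho$, and take $C$ as above. For each $g\in G$ there is $v\in V$ with $j(v)(g)=\varphi(g)$, because $p\circ\pi(g)$ is onto. If $K$ is an open subgroup fixing $v$ and $\varphi$, then $j(v)$ and $\varphi$ agree on $HgK$, which is the preimage of the open set $\nu(g)+\nu(K)$. By compactness we can partition $C$ into finitely many compact open sets $E_i$ and find $v_i\in V$ with $\varphi=j(v_i)$ on $\nu^{-1}(E_i)$. Then
\[
\varphi=\sum_i(\mathbf 1_{E_i}\circ\nu)\,j(v_i)\in j(V).
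\]

\medbreak

We have shown that $\pi\cong\Ind_H^G\rho=\cInd_H^G\rho$. By (S2), a nonzero proper subrepresentation of $\rho$ would induce a nonzero proper subrepresentation of $\pi$, so $\rho$ is irreducible. The induction hypothesis gives a subalgebra $B\subset\ker f$ and a smooth character $\alpha$ of $1+B$ with $\rho\cong\Ind_{1+B}^H\alpha=\cInd_{1+B}^H\alpha$. By (S3),
\[
\pi\cong\Ind_{1+B}^G\alpha=\cInd_{1+B}^G\alpha ,
\]
as required. \qed

\subsection{Proof of Theorem \ref{t:unitary}}
Here $F$ is any finite or local field, including $\bR$ and $\bC$. The group $N_0$ acts by a unitary character, which we extend by (U2) to a unitary character $\chi$ of $N$. The representation $\chi^{-1}\cdot\pi|_N$ is trivial on $N_0$, so
\[
T(t)=\chi(n_t)^{-1}\pi(n_t)
\]
is a unitary representation of $(F,+)$. By \eqref{e:heisenberg},
\[
\pi(g)T(t)\pi(g)^{-1}=\psi(t\nu(g))\,T(t).
\]
Write $T(t)=\int_F\psi(-ts)\,dP(s)$ as in (U3). The uniqueness of $P$ turns the last relation into
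\[
\pi(g)P(E)\pi(g)^{-1}=P(E+\nu(g)).
\]
Since $\nu$ identifies $G/H$ with $F$, (U4) gives $\pi\cong\uInd_H^G\rho$ for some unitary representation $\rho$ of $H$. Induction preserves direct sums, so $\rho$ is irreducible. By the induction hypothesis, $\rho\cong\uInd_{1+B}^H\alpha$ for an $F$-subalgebra $B\subset\ker f$ and a unitary character $\alpha$ of $1+B$. Inducing in stages gives $\pi\cong\uInd_{1+B}^G\alpha$. \qed

\subsection{A final remark}
Although we did not need Halasi's inclusion \eqref{e:halasi}, it also follows from Lemma \ref{l:formula}, for any nilpotent ring $A$. Take $Z=A^{m+n-1}$, and let $\pi$ be the quotient map by the normal subgroup $(1+A,1+Z)$. Let $y\in A^n$ and $x=a_1\dotsm a_m$ with $a_i\in A$. By \eqref{e:rotate} we may move the factors $a_i$ one at a time from the front of $xy$ to the back, which gives $\pi(1+xy)=\pi(1+yx)$. By \eqref{e:formula}, $\pi(1+x)$ commutes with $\pi(1+y)$. The elements $1+x$ of this form generate $1+A^m$, since those lying in $1+A^i$ generate $(1+A^i)/(1+A^{i+1})$ for each $i\geq m$. This proves \eqref{e:halasi}.

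\end{document}
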